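\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.03in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Dec}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}

\title{Optimal Composition Ordering Problems for General Linear Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Given $n$ linear functions $f_i(x)=a_ix+b_i$ and a constant $c$, we ask for an order in which to apply all of them (total composition) or some of them (partial composition) to $c$ so that the result is largest. Kawase, Makino, and Seimi solved both problems in $\O(n\log n)$ time when no slope is negative. Kubo, Makino, and Sakamoto solved the total problem in $\O(2^dd\,n^6)$ time when $d\ge1$ slopes are negative, and left open whether polynomial time is possible.

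We settle this question: both problems are strongly NP-hard, even if all slopes lie in $(-1,-1+\eps)$ for a fixed $\eps>0$. We also solve both problems in $\O(2^d(d+1)^2\,n\log n)$ time, which extends the $\O(n\log n)$ bound to every fixed $d$. Finally, a running time subexponential in $d$ would give a subexponential algorithm for \textsc{Partition}.
\end{abstract}

\section{Introduction}
In this paper, we determine the complexity of the optimal composition ordering problems of Kawase, Makino, and Seimi~\cite{KMS16} for linear functions with arbitrary slopes. An instance consists of functions $f_i(x)=a_ix+b_i$ for $i\in[n]=\{1,\dots,n\}$ and a constant $c$. The \emph{maximum total composition ordering problem} asks for a permutation $\sigma$ of $[n]$ with the largest value $f_{\sigma(n)}\circ\dots\circ f_{\sigma(1)}(c)$. In the \emph{partial} problem we also choose $k\in\{0,\dots,n\}$, and the objective is $f_{\sigma(k)}\circ\dots\circ f_{\sigma(1)}(c)$. For example, let $f_1(x)=-x+3$, $f_2(x)=2x+1$, $f_3(x)=x-2$, and $c=0$. The optimum is $f_2\circ f_1\circ f_3(0)=11$: it pays to make the value small before the decreasing function is applied.

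All input numbers are rational. Running times count arithmetic operations and comparisons, and our algorithm only handles numbers of polynomial length. Replacing each $f_i(x)$ by $-f_i(-x)$ and $c$ by $-c$ turns minimization into maximization~\cite{KMS16}, so we treat only the latter.

\subsection*{Time-dependent scheduling and nondecreasing functions}
If a job started at time $t$ ends at time $f_i(t)$, then a total composition is the makespan of a single-machine schedule. The linear deterioration model~\cite{GP95,GG88} and the linear shortening model~\cite{HLW93} have all slopes above $1$ and all slopes in $(0,1)$, respectively, and both are solved by sorting. The main theorem of~\cite{KMS16} covers any mixture of nonnegative slopes, in $\O(n\log n)$ time for both the total and the partial problem. That paper also proves hardness for increasing functions with two linear pieces.

\subsection*{Decreasing functions and matrix multiplication orderings}
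The closest earlier work is due to Kubo, Makino, and Sakamoto~\cite{KMS24}. They represent linear functions by plane vectors, characterize the optimal orderings of increasing functions by the angles of these vectors, and solve the total problem with $d\ge1$ decreasing functions in $\O(2^dd\,n^6)$ time. They record polynomial-time solvability for general linear functions as an open problem.

They also study the problem of ordering matrices so as to optimize $w^\top M_{\sigma(n)}\cdots M_{\sigma(1)}y$. They prove strong NP-hardness for general $2\times2$ matrices and for triangular $3\times 3$ matrices, as well as for the problem of bringing a composition of linear functions close to a given target. These results leave out the maximization problem for triangular $2\times2$ matrices, which contains ours.

\subsection*{Main results obtained in this paper}
We first extend the main theorem of~\cite{KMS16}, which is the case $d=0$ below, and reduce the factor $n^6$ of~\cite{KMS24} to $n\log n$ at the price of one factor $d\le n$.

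\begin{theorem}\label{thm:alg}
For $n$ linear functions of which $d$ have negative slope, the maximum total and partial composition ordering problems can be solved in $\O(2^d(d+1)^2\,n\log n)$ time.
\end{theorem}

We next answer the open question. Unless P=NP, the sign condition on the slopes cannot be dropped, and there is not even a pseudo-polynomial algorithm.

\begin{theorem}\label{thm:hard}
Fix a rational $\eps\in(0,1)$, and consider linear functions with slopes in $(-1,-1+\eps)$.

\noindent{\rm(i)} The maximum total and partial composition ordering problems are strongly NP-hard, even for $c=0$. That is, they are NP-hard when all numerators and denominators are bounded by a polynomial in $n$.

\noindent{\rm(ii)} For both problems, it is NP-hard to decide whether the optimal value is positive. Hence, unless P=NP, no polynomial-time algorithm has a positive approximation ratio on the instances with positive optimal value.
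\end{theorem}

Taking $M_i=\left(\begin{smallmatrix}a_i&b_i\\0&1\end{smallmatrix}\right)$, $w=(1,0)^\top$, and $y=(0,1)^\top$ gives the missing case for matrices.

\begin{corollary}
The multiplication ordering problem is strongly NP-hard for upper triangular $2\times2$ matrices.
\end{corollary}

Our last result concerns the factor $2^d$.

\begin{theorem}\label{thm:partition}
\textsc{Partition} with $m$ integers reduces in polynomial time to either problem with $42m+1$ linear functions. Thus, if either problem can be solved in time $2^{o(d)}$ times a polynomial in the input length, then \textsc{Partition} can be solved in time $2^{o(m)}$ times such a polynomial.
\end{theorem}

We know of no such algorithm for \textsc{Partition}; see~\cite{LY26} for recent progress on the closely related subset sum problem. Table~\ref{tab} compares our results, in bold, with the earlier ones.

\begin{table}[ht]
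\caption{The complexity of the maximum total composition ordering problem for $f_i(x)=a_ix+b_i$.}\label{tab}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcc}
\hline
Slopes&Complexity&References\\\hline
$a_i\ge0$&$\O(n\log n)$&\cite{KMS16}\\
$d\ge1$ negative slopes&$\O(2^dd\,n^6)$&\cite{KMS24}\\
$d\ge1$ negative slopes&$\boldsymbol{\O(2^dd^2\,n\log n)}$&\textbf{[Theorem \ref{thm:alg}]}\\
arbitrary, or $-1<a_i<-1+\eps$&\textbf{strongly NP-hard}&\textbf{[Theorem \ref{thm:hard}]}\\\hline
\end{tabular}
\end{table}

\subsection*{The organization of the paper}
Section~\ref{sec:prop} collects elementary facts. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}, and Section~\ref{sec:neg}, which does not depend on it, proves Theorems~\ref{thm:hard} and~\ref{thm:partition}. Two auxiliary lemmas are proved in the Appendix.

\section{Properties of Function Composition}\label{sec:prop}
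For $f(x)=ax+b$, write $a(f)=a$, $b(f)=b$, and $v(f)=(a-1,b)$. Up to a rotation, $v(f)$ is the vector used in~\cite{KMS24}. As observed there,
\begin{equation}\label{eq:comm}
f\circ g(x)-g\circ f(x)=\det(v(f),v(g))\qquad\text{for all }x.
\end{equation}

A \emph{word} is a sequence $W=(w_1,\dots,w_k)$ of input functions in which each $f_i$ is used at most once. It is \emph{complete} if $k=n$. It stands for $w_1\circ\dots\circ w_k$, so the \emph{leftmost} function is applied \emph{last}. Its value is $\val(W)=w_1\circ\dots\circ w_k(c)$. We write its prefixes as
\[
g_t(x)=w_1\circ\dots\circ w_t(x)=P_tx+B_t,\qquad z_t=(P_t,B_t)\qquad(0\le t\le k).
\]
Then we have
\begin{equation}\label{eq:prefix}
B_k=\sum_{t=1}^kP_{t-1}b(w_t),\qquad z_t-z_s=P_s\,v(w_{s+1}\circ\dots\circ w_t)\quad(s<t).
\end{equation}
All complete words have the same slope. Hence an optimal complete word is one with the largest intercept, and its composition is pointwise largest.

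\begin{lemma}\label{lem:partial}
Let $f_0$ be the constant function with value $c$. The partial problem for $f_1,\dots,f_n$ and $c$ is equivalent to the total problem for $f_0,f_1,\dots,f_n$.
\end{lemma}
\begin{proof}
A complete word has the same value as its part to the left of $f_0$, and this part can be any word in $f_1,\dots,f_n$.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $H,H'\ge1$. Consider two sequences of $k\le n$ linear functions whose slopes and intercepts have absolute values at most $H$ and $H'$, respectively. If corresponding coefficients differ by at most $\rho$, then the coefficients of the two compositions differ by at most $n^2H^nH'\rho$.
\end{lemma}
\begin{proof}
By~\eqref{eq:prefix}, each coefficient of a composition is a sum of at most $n$ products. Each product has at most $n$ factors, of which at most one is an intercept. Change the factors one at a time.
\end{proof}

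We also use the following bounds, which follow from $e^s-1-s\le s^2$ for $0\le s\le 1$. If $s=\sum_i|u_i|\le1$, then
\begin{equation}\label{eq:prod}
\Bigl|\prod_i(1+u_i)-1\Bigr|\le2s,\qquad\Bigl|\prod_i(1+u_i)-1-\sum_iu_i\Bigr|\le s^2.
\end{equation}

\section{Maximum Total and Partial Composition Ordering Problems}\label{sec:alg}
In this section, we prove Theorem~\ref{thm:alg}. By Lemma~\ref{lem:partial}, it suffices to treat the total problem. The case $d=0$ is~\cite[Theorem 1]{KMS16}, so let $d\ge1$. By adding the identity if necessary, we assume that some function is nondecreasing.

We may also assume that no slope is $0$ or $1$ and that the increasing functions have distinct fixed points. To see this, let $Q$ be the product of the denominators of all coefficients, let $H$ be $2$ plus their largest absolute value, and put $\rho=1/(3Qn^2H^{n+1})$. The intercept of every word is a multiple of $1/Q$. By Lemma~\ref{lem:perturb}, if we change the coefficients by at most $\rho$, then a word that is optimal after the change was optimal before it. First add $\rho$ to each slope equal to $0$ or $1$. Then sort the fixed points of the increasing functions, and take $\rho'>0$ smaller than $\rho/H$ and than every nonzero distance between them. Finally, move the $i$th fixed point by $i\rho'/n$ by changing the intercept.

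Let $\Dec$ be the set of decreasing functions. The vectors of the $N\ge1$ increasing functions now have distinct angles. Name these functions $p_1,\dots,p_N$ so that the angles satisfy $\theta_1<\dots<\theta_N<\theta_1+2\pi$; this cyclic order is the one used in~\cite{KMS16,KMS24}. Extend the notation to all integers by $p_{i+N}=p_i$ and $\theta_{i+N}=\theta_i+2\pi$. Let $C_i$ be the set of nonzero vectors having an angle in $[\theta_i,\theta_{i+1}]$.

\begin{definition}
An \emph{arc} is a pair $(i,j)$ of integers with $-N\le j\le i\le2N$ and $i-j\le N$. A \emph{state} is a triple $(S,i,j)$, where $S\subseteq\Dec$ and $(i,j)$ is an arc. A \emph{walk} starts at a state $(\emptyset,i,i)$ and ends at a state $(\Dec,j+N,j)$. Each of its moves appends a function at the right end of a word in one of three ways:
\begin{enumerate}
\item[$(a)$] append some $h\in\Dec\setminus S$ and add it to $S$;
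\item[$(b)$] if $|S|$ is even, append $p_{i+1}$ and increase $i$ by one;
\item[$(c)$] if $|S|$ is odd, append $p_j$ and decrease $j$ by one.
\end{enumerate}
\end{definition}

At state $(S,i,j)$, the functions used are those of $S$ and $p_{j+1},\dots,p_i$. So every walk spells a complete word. The idea of splitting the increasing functions into two angular intervals, traversed in opposite directions, already underlies~\cite{KMS24}. The new point is that we need to keep track of only $\O(N)$ arcs at a time.

For $h\in\Dec$, define the linear map $M_h(x,y)=(x,\,(b(h)x+y)/a(h))$. It has negative determinant, and
\begin{equation}\label{eq:conj}
v(h^{-1}\circ f\circ h)=M_hv(f)
\end{equation}
for every linear function $f$. For $h\in S\subseteq\Dec$, let $\A(S,h)$ be the set of arcs $(i,j)$ such that
\[
\begin{cases}
M_hC_j\cap C_i\ne\emptyset&(S\ne\Dec,\ |S|\text{ even}),\\
M_hC_i\cap C_j\ne\emptyset&(S\ne\Dec,\ |S|\text{ odd}),\\
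i-j=N&(S=\Dec).
\end{cases}
\]
We also let $\A(\emptyset,*)$ be the set of arcs with $i=j$. A walk is \emph{anchored} if, for each nonempty set $S$ occurring in it, it visits a state $(S,i,j)$ with $(i,j)\in\A(S,h)$, where $h$ is the member of $S$ appended last. The key lemma is as follows.

\begin{lemma}\label{lem:anchor}
Some optimal complete word is spelled by an anchored walk.
\end{lemma}

We give the algorithm first and prove the lemma afterwards.

\subsection{Algorithm}
The map $M_h$ acts on angles by a continuous, strictly decreasing function $\mu_h:\mathbb R\to\mathbb R$ with $\mu_h(\theta+2\pi)=\mu_h(\theta)-2\pi$. We normalize it by $\mu_h(\theta_0)\in[\theta_0,\theta_0+2\pi)$. An angle is stored as a vector and a number of full turns, so two angles can be compared in constant time. A \emph{chain} is a list of distinct arcs along which each coordinate is monotone. A chain has $\O(N)$ members.

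\begin{lemma}\label{lem:chains}
Each $\A(S,h)$ is a union of $\O(1)$ chains, which can be computed in $\O(n\log n)$ time.
\end{lemma}
\begin{proof}
This is clear for $S=\emptyset$ and $S=\Dec$. Otherwise, suppose that $|S|$ is even; in the odd case exchange $i$ and $j$. An arc $(i,j)$ is in $\A(S,h)$ if and only if $\mu_h([\theta_j,\theta_{j+1}])+2\pi l$ meets $[\theta_i,\theta_{i+1}]$ for some integer $l$. Only $\O(1)$ values of $l$ can occur. Fix $l$ and the parity of $i$. If $(i,j)$ and $(i',j')$ are two such arcs with $i<i'$, then $\theta_{i+1}<\theta_{i'}$. Since $\mu_h$ is decreasing, we get $\theta_{j+1}>\theta_{j'}$, that is, $j\ge j'$. So these arcs form a chain. For each $j$, binary search finds the range of possible $i$.
\end{proof}

Define $\alpha_i,\beta_i,\beta'_i$ for $-N\le i\le2N$ by $\alpha_0=1$, $\beta_0=\beta'_0=0$, and
\[
\alpha_i=\alpha_{i-1}a(p_i),\qquad\beta_i-\beta_{i-1}=\alpha_{i-1}b(p_i),\qquad\beta'_i-\beta'_{i-1}=b(p_i)/\alpha_i.
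\]
Put $a_S=\prod_{h\in S}a(h)$. At state $(S,i,j)$, the word spelled so far has slope $a_S\alpha_i/\alpha_j$. Let $h\notin S$, and let $(i',j')$ be an arc with $i\le i'$ and $j\ge j'$. Exactly one sequence of moves leads from $(S,i,j)$ to $(S\cup\{h\},i',j')$. By~\eqref{eq:prefix}, it adds $a_S\Gamma$ to the intercept, where
\[
\Gamma=\begin{cases}
\bigl(\beta_{i'}-\beta_i+b(h)\alpha_{i'}\bigr)/\alpha_j+a(h)\alpha_{i'}(\beta'_j-\beta'_{j'})&(|S|\text{ even}),\\[2pt]
\alpha_i(\beta'_j-\beta'_{j'})+\bigl(b(h)\alpha_i+a(h)(\beta_{i'}-\beta_i)\bigr)/\alpha_{j'}&(|S|\text{ odd}).
\end{cases}
\]
Set $F(\emptyset,*;i,i)=0$. For $h\notin S$ and $(i',j')\in\A(S\cup\{h\},h)$, set
\begin{equation}\label{eq:dp}
F(S\cup\{h\},h;i',j')=\max\bigl\{F(S,h_0;i,j)+a_S\Gamma\ :\ h_0\in S,\ (i,j)\in\A(S,h_0),\ i\le i',\ j\ge j'\bigr\},
\end{equation}
where $h_0=*$ if $S=\emptyset$, and an empty maximum is $-\infty$. Every finite value $F(\Dec,h;i,j)$ is the intercept of a complete word. By Lemma~\ref{lem:anchor}, the largest of them is optimal, and backtracking gives the word.

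By Lemma~\ref{lem:chains}, evaluating~\eqref{eq:dp} amounts to $\O(2^dd^2)$ tasks of the following kind. We fix $S$, $h_0$, and $h$. We are given a matrix whose rows form a chain of arcs $(i',j')$, whose columns form a chain of arcs $(i,j)$ with finite $F(S,h_0;i,j)$, and whose entries are $F(S,h_0;i,j)+a_S\Gamma$. In each row, we must find the largest entry with $i\le i'$ and $j\ge j'$. The next lemma therefore completes the proof of Theorem~\ref{thm:alg}.

\begin{lemma}
Each task can be carried out in $\O(n\log n)$ time.
\end{lemma}
\begin{proof}
We use the following result of Aggarwal \emph{et al.}~\cite{SMAWK}. If $m_{11}+m_{22}-m_{12}-m_{21}\ge0$ for all $2\times2$ submatrices of a matrix whose entries are available in constant time, then all row maxima can be found in time linear in the number of rows plus columns. By reversing the columns, the same holds with $\le0$.

Suppose that $|S|$ is even. Apart from terms that depend only on the row or only on the column, an entry equals $a_SK(i',j)$, where
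\[
K(i,j)=(\beta_i+b(h)\alpha_i)/\alpha_j+a(h)\alpha_i\beta'_j.
\]
The recurrences for $\alpha,\beta,\beta'$ give
\begin{equation}\label{eq:mixed}
K(i,j)-K(i-1,j)-K(i,j-1)+K(i-1,j-1)=\frac{a(h)\alpha_{i-1}}{\alpha_j}\det\bigl(M_hv(p_i),v(p_j)\bigr).
\end{equation}
Let $L(i,j)=\lfloor(\theta_j-\mu_h(\theta_i))/\pi\rfloor$. It is nondecreasing in both arguments and takes $\O(1)$ values. The determinant in~\eqref{eq:mixed} is nonnegative if $L(i,j)$ is even, and nonpositive if it is odd.

Treat each value $l$ of $L$ separately. Call an entry \emph{admissible} if $i\le i'$, $j\ge j'$, and $L(i',j)=l$. Since the columns form a chain, the admissible entries of a row form an interval, which we find by binary search. Consider a $2\times2$ submatrix of admissible entries. Its alternating sum is $\pm a_S$ times a sum of the quantities~\eqref{eq:mixed} over a rectangle, where the sign depends only on the directions of the two chains. We have $L=l$ at the corners of the rectangle, and hence throughout it. So these alternating sums are all nonnegative or all nonpositive.

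Split the interval of each row into $\O(\log n)$ dyadic intervals of columns. For each dyadic interval, apply~\cite{SMAWK} to its columns and the rows that use it. These submatrices have $\O(n\log n)$ rows and columns in total.

If $|S|$ is odd, the relevant part of an entry is $a_SK(i,j')$ with $K(i,j)=(b(h)\alpha_i-a(h)\beta_i)/\alpha_j-\alpha_i\beta'_j$. Then~\eqref{eq:mixed} holds with the determinant $\det(M_hv(p_j),v(p_i))$. The same argument applies with $L(i,j)=\lfloor(\theta_i-\mu_h(\theta_j))/\pi\rfloor$, evaluated at $(i,j')$.
\end{proof}

\subsection{The proof of Lemma \ref{lem:anchor}}
Call an instance \emph{generic} if $\det(v(f),v(g))\ne0$ whenever $f$ and $g$ are the compositions of two nonempty words with no input function in common. Each such determinant is a nonzero polynomial in the coefficients, so generic instances are dense. A small change of the coefficients keeps the cyclic order of the $p_i$. There are finitely many walks, and for each of them, being anchored and spelling an optimal word are closed conditions. It thus suffices to treat a generic instance. Let $(w_1,\dots,w_n)$ be an optimal word.

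\medskip\noindent\textbf{Step 1: the points $z_t$ are in convex position.}
Let $s<t<u$, and exchange the blocks $(w_{s+1},\dots,w_t)$ and $(w_{t+1},\dots,w_u)$. By~\eqref{eq:comm} and~\eqref{eq:prefix}, the intercept drops by $\det(z_t-z_s,z_u-z_t)/P_t$. By optimality and genericity, this number is positive. Thus
\begin{equation}\label{eq:orient}
(z_s,z_t,z_u)\text{ is counterclockwise if }P_t>0,\text{ and clockwise if }P_t<0.
\end{equation}
List the points with $P_t>0$ by increasing $t$, followed by those with $P_t<0$ by decreasing $t$. We claim that any three points, taken in the order of the list, are counterclockwise. For three points of the same sign, this is~\eqref{eq:orient}. Otherwise, let $s<t$ have the same sign and let $u$ have the other sign. In each of the cases $u<s$, $s<u<t$, and $t<u$, \eqref{eq:orient} shows that $(z_s,z_t,z_u)$ is counterclockwise exactly when $P_s>0$. This proves the claim. So the list is the counterclockwise vertex sequence of a strictly convex polygon $\Pi$.

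\medskip\noindent\textbf{Step 2: the word is spelled by a walk.}
If $s<t$ are consecutive among the indices of one sign, then $z_sz_t$ is a side of $\Pi$. By~\eqref{eq:prefix}, its counterclockwise direction is that of $v(w_{s+1}\circ\dots\circ w_t)$. In particular, each increasing function $w_t$ has its own side $z_{t-1}z_t$, with direction $v(w_t)$. The directions of the sides of $\Pi$ make exactly one turn. Starting at $z_0$, we therefore meet the sides of $p_{i_0+1},\dots,p_{i_0+N}$ in this order, for some $0\le i_0<N$. Hence the increasing functions with $P_t>0$ occur in the word as $p_{i_0+1},p_{i_0+2},\dots$, and those with $P_t<0$ occur as $p_{i_0},p_{i_0-1},\dots$. So a walk from $(\emptyset,i_0,i_0)$ spells the word.

Say that a vector $y\ne0$ is \emph{tangent} at $z_t$ if $z_t$ minimizes $\det(y,\cdot)$ on $\Pi$. Then $y$ lies between the directions of the two sides at $z_t$. Let $(S,i,j)$ be the state after $t$ moves. On the boundary of $\Pi$, the vertex $z_t$ lies between the sides of $p_i$ and $p_{i+1}$ if $P_t>0$, and between those of $p_j$ and $p_{j+1}$ if $P_t<0$. Consequently,
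\begin{equation}\label{eq:tangent}
\text{a vector tangent at $z_t$ lies in $C_i$ if $P_t>0$, and in $C_j$ if $P_t<0$.}
\end{equation}

\medskip\noindent\textbf{Step 3: the walk is anchored.}
The last state meets the requirement for $S=\Dec$. Let $S\ne\emptyset,\Dec$ be the set held after moves $k,\dots,l$. Then $h=w_k$ and $w_{l+1}$ are decreasing, and the functions between them are increasing. Put
\[
X=w_k\circ\dots\circ w_{l+1},\qquad X'=h^{-1}\circ X\circ h=w_{k+1}\circ\dots\circ w_{l+1}\circ w_k.
\]
The side $z_{k-1}z_{l+1}$ has direction $v(X)$, so $v(X)$ is tangent at $z_{k-1}$. We show that $v(X')$ is tangent at one of $z_k,\dots,z_l$.

Let $Y_u=g_u\circ X'\circ g_u^{-1}$. These functions are increasing and have a common slope, and the intercept of $Y_u$ is $-\det(v(X'),z_u)$. Delete $w_k,\dots,w_{l+1}$ from the word, and let $R$ be the composition of the rest. Since $Y_k=g_{k-1}\circ X\circ g_{k-1}^{-1}$, the optimal composition is $Y_k\circ R$. The prefixes of the shortened word are $g_u$ for $u<k$, and $Y_k^{-1}\circ g_u$ for $u>l$. Insert $(w_{k+1},\dots,w_{l+1},w_k)$ after such a prefix. We obtain a complete word with composition
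\[
Y_u\circ R\quad(u<k),\qquad\text{or}\qquad Y_k^{-1}\circ Y_u\circ Y_k\circ R\quad(u>l).
\]
It is pointwise at most $Y_k\circ R$, and in both cases this gives $Y_u\le Y_k$. Thus $\det(v(X'),z_u)\ge\det(v(X'),z_k)$ for all $u\notin\{k,\dots,l\}$. So $v(X')$ is tangent at $z_t$ for some $k\le t\le l$.

Let $(S,i,j)$ be the state after $t$ moves. If $|S|$ is even, then $P_{k-1}<0<P_t$, and $j$ is the same as after $k-1$ moves. By~\eqref{eq:tangent} and~\eqref{eq:conj}, we have $v(X)\in C_j$ and $M_hv(X)\in C_i$. If $|S|$ is odd, we get $v(X)\in C_i$ and $M_hv(X)\in C_j$ in the same way. Hence $(i,j)\in\A(S,h)$. \qed

\section{Negative Results}\label{sec:neg}
In this section, we prove Theorems~\ref{thm:hard} and~\ref{thm:partition}. We reduce from two NP-complete problems~\cite{GJ79,GJS76}.
\begin{description}
\item[\textsc{MaxCut}:] Given an unweighted graph and an integer $k$, decide whether some cut has at least $k$ edges.
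\item[\textsc{Partition}:] Given positive integers $a_1,\dots,a_m$ with even sum, decide whether $\sum_ia_iy_i=0$ for some $y\in\{\pm1\}^m$.
\end{description}

The plan is to build an instance with many pairs of equal functions, called twins, whose optimal word is unique up to exchanging twins. We then make twins slightly different. Each pair becomes a variable with values $\pm1$, and the objective becomes, up to a small error, a quadratic form in these variables. The following notions record where the twins stand. Throughout, $\eps$ is fixed, and implied constants depend only on $\eps$.

\begin{definition}
A \emph{slot} is a pair $(t,s)$ of an integer \emph{time} $t$ and a sign $s\in\{\pm1\}$. A \emph{chord} $e$ consists of two slots, its \emph{ends}, with times $0<t_e<t'_e$. It is \emph{pure} if the ends have the same sign, and \emph{mixed} otherwise. A \emph{diagram} is a set of $r\ge1$ chords with $2r$ distinct times. It is \emph{planar} if the ends of no two chords alternate in the following cyclic order: the positive slots by increasing time, and then the negative slots by decreasing time. We write $e\lhd f$, and say that $e$ and $f$ \emph{interlace}, if $t_e<t_f<t'_e<t'_f$.
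\end{definition}

Interlacing refers to times only, so the chords of a planar diagram may interlace. Given a diagram, let $T$ be its largest time plus one, and put $D=\lceil4/\eps\rceil T^2$ and $q(t)=D-t^2$. Associate the line $y=s\,q(t)x/D+t$ with the slot $(t,s)$. For a chord $e$ with times $t<t'$, the lines of its ends meet at height
\begin{equation}\label{eq:gamma}
\gamma(e)=\frac{D+tt'}{t+t'}\quad(e\text{ pure}),\qquad\gamma(e)=\frac{t'q(t)+t\,q(t')}{q(t)+q(t')}\quad(e\text{ mixed}).
\end{equation}
The following properties are verified in the Appendix.

\begin{lemma}\label{lem:gamma}
Let $e$ and $f$ be chords of a diagram.
\begin{enumerate}
\item[$(a)$] If $e$ is mixed, then $0<\gamma(e)<T$. If $e$ is pure, then $2T<\gamma(e)\le D$.
\item[$(b)$] If both are pure and $e\lhd f$, then $\gamma(e)-\gamma(f)\ge1$.
\item[$(c)$] If both are mixed and $t_f-t_e=t'_f-t'_e>0$, then $\gamma(f)-\gamma(e)\ge1$.
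\end{enumerate}
\end{lemma}

Given positive weights $\lambda_e$, define the \emph{energy} of an assignment of values $x_e\in\{\pm1\}$ to the chords by
\[
E(x)=\sum_{e\lhd f}\lambda_e\lambda_f\bigl(\gamma(e)-\gamma(f)\bigr)x_ex_f.
\]
The main lemma of this section says that composition ordering can maximize the energy.

\begin{lemma}\label{lem:realize}
Suppose that we are given a planar diagram with $r$ chords, positive rational weights, and an integer $\Lambda\ge\max\{T,\max_e\lambda_e\}$. In polynomial time we can compute $6r+1$ linear functions with slopes in $(-1,-1+\eps)$, and rationals $V$ and $\eta>0$, such that for $c=0$ the optimal values of both the total and the partial problem are within $\eta^2/4$ of
\[
V+\eta^2\max_xE(x).
\]
The numerators and denominators of $V$, $\eta$, and all coefficients are bounded by $\Lambda^{\O(1)}$.
\end{lemma}

We derive the two theorems first and prove the lemma afterwards.

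\subsection{Reductions}
We tie several chords into one variable by strong interactions, much as in minor embeddings of Ising models~\cite{Choi08}. Start with a planar diagram, whose chords we call \emph{long}. Suppose that $(\tau+2,-)$ and $(\tau+5,+)$ are ends of two different long chords $e$ and $f$, and that no other time in $[\tau+1,\tau+6]$ is in use. A \emph{connector at $\tau$} joins $e$ and $f$ by adding the two \emph{short} chords
\[
\{(\tau+1,+),(\tau+4,+)\}\qquad\text{and}\qquad\{(\tau+3,-),(\tau+6,-)\}.
\]
No other end lies between the ends of a short chord in the cyclic order, so the diagram stays planar. An assignment to the long chords is \emph{consistent} if, for each connector, the chords $e$ and $f$ joined by it satisfy $x_ex_f=(-1)^l$. Here $l$ is the number of mixed chords among $e,f$ whose later end lies in the connector. Below, $r$, $T$, $D$, and $\gamma$ refer to the diagram with all its connectors.

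\begin{lemma}\label{lem:connect}
Suppose that the connectors join the long chords into disjoint paths. Let some long chords, called \emph{loaded}, have given weights in $[1/U,U]$ for an integer $U$. Let $E_0$ be the part of the energy that comes from pairs of loaded chords. Then we can compute in polynomial time weights for the other chords and a number $C\ge0$, all at most $(TU)^{\O(1)}$, such that
\[
\Bigl|\max_xE(x)-C-\max_{x\text{ \rm consistent}}E_0(x)\Bigr|\le\frac14.
\]
\end{lemma}
\begin{proof}
Let $K=4r^2U^2D$. Give weight $1/K$ to the unloaded long chords and weight $K^2$ to the short chords. By Lemma~\ref{lem:gamma}$(a)$, the terms of $E$ for pairs of long chords have total absolute value at most $r^2U^2D=K/4$. Those among them that are not in $E_0$ have total absolute value at most $r^2UD/K\le1/4$.

A connector joining $e$ and $f$ creates exactly three interlacing pairs: $e$ with the first short chord, the two short chords, and the second short chord with $f$. By Lemma~\ref{lem:gamma}$(a)$ and $(b)$, each of the three coefficients has absolute value at least $K$. It is negative exactly when the pair contains a mixed chord whose later end lies in the connector.

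Let $C$ be the sum of the absolute values of these coefficients over all connectors. An assignment to the long chords extends to one that makes all these terms positive if and only if it is consistent. Consistent assignments exist because the connectors form paths. Making one of these terms negative loses at least $2K$, which the pairs of long chords cannot make up. The lemma follows.
\end{proof}

\begin{proof}[Proof for Theorem \ref{thm:hard}]
Consider a \textsc{MaxCut} instance with vertices $0,\dots,\nu-1$, edges numbered $0,\dots,m-1$, and $1\le k\le m$. Take the mixed long chords
\[
e_j=\{(6j+5,+),\ (6(j+\nu)+2,-)\}\qquad(0\le j<2m\nu).
\]
In the cyclic order, their ends appear first by increasing $j$ and then by decreasing $j$, so they form a planar diagram. For $j<j'$, we have $e_j\lhd e_{j'}$ if and only if $j'-j<\nu$. For each $j$ with $\nu\le j<2m\nu$, join $e_{j-\nu}$ and $e_j$ by a connector at $6j$. The consistent assignments are exactly those of the form
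\[
x_{e_{l\nu+u}}=(-1)^ly_u\qquad(0\le l<2m,\ 0\le u<\nu)
\]
with $y\in\{\pm1\}^\nu$.

Let edge $i$ be $\{u,u'\}$ with $u<u'$. Load $e=e_{2i\nu+u}$ with weight $1$, and load $f=e_{2i\nu+u'}$ with weight $1/(\gamma(f)-\gamma(e))$. By Lemma~\ref{lem:gamma}$(a)$ and $(c)$, the latter weight is in $[1/T,1]$. This pair contributes $-y_uy_{u'}$ to $E_0$. Chords loaded for different edges do not interlace, because their indices differ by more than $\nu$. Hence $E_0$ is twice the size of the cut defined by $y$, minus $m$.

Apply Lemma~\ref{lem:connect} with $U=T$, and then Lemma~\ref{lem:realize}. If $k^*$ is the maximum size of a cut, then both optimal values are within $\eta^2/2$ of $V+\eta^2(C+2k^*-m)$. Let $C'$ be a multiple of $1/2$ with $|C-C'|\le1/4$, and put $\Theta=V+\eta^2(C'+2k-m-1)$. The optimal values are larger than $\Theta$ if $k^*\ge k$, and smaller than $\Theta$ otherwise. Since $T=\O(m\nu)$, we can take $\Lambda=(m\nu)^{\O(1)}$. So all numbers, including $\Theta$, have polynomially bounded numerators and denominators. This proves (i).

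For (ii), replace each $f_i(x)$ by $f_i(x+\Theta)-\Theta$, and take $c=-\Theta$. This keeps the slopes and lowers the value of every word by $\Theta$.
\end{proof}

\begin{proof}[Proof for Theorem \ref{thm:partition}]
Let $A=\sum_ia_i$ and $G=c_0mA^2$, where $c_0$ is a sufficiently large integer constant. For each $i\in[m]$, take three long chords
\begin{align*}
e_i&=\{(G-i,-),\ (3G+6i+2,-)\},\\
e'_i&=\{(3G+6i+5,+),\ (4G-6i+5,+)\},\\
e''_i&=\{(2G-i,+),\ (4G-6i+2,-)\}.
\end{align*}
In the cyclic order, their ends read
\[
e''_m\cdots e''_1\ \ e'_1\cdots e'_m\ \ e'_m\cdots e'_1\ \ e''_1\cdots e''_m\ \ e_m\cdots e_1\ \ e_1\cdots e_m,
\]
so the diagram is planar. Join $e_i$ and $e'_i$ by a connector at $3G+6i$, and join $e''_i$ and $e'_i$ by one at $4G-6i$. Then $r=7m$ and $T=4G+1$. The consistent assignments are given by $x_{e_i}=x_{e'_i}=-x_{e''_i}=y_i$ with $y\in\{\pm1\}^m$.

Let $\Delta=\gamma(e_1)-\gamma(e''_1)\in[T,D]$. Load $e_i$ with weight $a_i$, and load $e''_i$ with weight $a_i/\Delta$. We have $e_i\lhd e''_j$ for all $i$ and $j$, and no two chords $e_i$ interlace. All times are in $[G/2,T]$, where both expressions in~\eqref{eq:gamma} have partial derivatives $\O(1)$. Thus $\gamma(e_i)=\gamma(e_1)+\O(m)$ and $\gamma(e''_i)=\gamma(e''_1)+\O(m)$. For a consistent assignment, this gives
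\[
E_0=-\sum_{i,j}a_ia_j\bigl(1+\O(m/G)\bigr)y_iy_j+\O(mA^2/G^2),
\]
where the last term accounts for the pairs $e''_i,e''_j$. For large $c_0$, this is within $1/4$ of $-(\sum_ia_iy_i)^2$.

The maximum of $-(\sum_ia_iy_i)^2$ is $0$ for a yes-instance and at most $-4$ otherwise. Apply Lemma~\ref{lem:connect} with $U=D$, and then Lemma~\ref{lem:realize}. We obtain $42m+1$ functions for which the optimal values exceed $V+\eta^2(C-2)$ exactly for yes-instances.
\end{proof}

\subsection{The proof of Lemma \ref{lem:realize}}
Let $0=t_0<t_1<\dots<t_{2r}<t_{2r+1}=T$, where $t_1,\dots,t_{2r}$ are the times of the diagram. Let $Z$ be the set of all slots $(t_i,\pm)$ with $0\le i\le2r+1$. Call $(t,s)$ \emph{passive} if $(t,-s)$ is an end of a chord. Thus $Z$ consists of $2r$ ends, $2r$ passive slots, and four \emph{outer} slots with time $0$ or $T$. Put
\[
\zeta(t,s)=(t-T,\ s\,q(t))\in\mathbb Z^2.
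\]
Planarity is used only in the following lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:potential}
We can compute in polynomial time a function $\omega:Z\to\mathbb Z$, a vector $u_e\in\mathbb Z^2$ for each chord $e$, and a vector $u_o\in\mathbb Z^2$ for each passive slot $o$, with the following properties.
\begin{enumerate}
\item[$(a)$] We have $\omega(t,+)+\omega(t,-)=0$, and $\omega$ vanishes on the outer slots.
\item[$(b)$] For $u=u_e$ or $u=u_o$, the function $\langle u,\zeta(\cdot)\rangle+\omega(\cdot)$ has a positive maximum on $Z$. It is attained exactly at the two ends of $e$, or exactly at $o$, respectively.
\item[$(c)$] Every vector has a positive first coordinate, and all numbers are bounded by $T^{\O(1)}$.
\end{enumerate}
\end{lemma}

We put $\delta=\Lambda^{-c_1}$ and $\eta=\Lambda^{-c_2}$. The integer constant $c_1$ is chosen sufficiently large, and then $c_2$ is chosen sufficiently large in terms of $c_1$. In Steps 1--4, the exponents written $\O(1)$ do not depend on $c_1$ or $c_2$. Note that $6r+1\le3T$ and $\Lambda\ge T\ge 3$.

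\medskip\noindent\textbf{Step 1: an instance with equal twins.}
For $1\le i\le2r+1$, define the \emph{frame function}
\[
\varphi_i(x)=-\rho_ix+(-1)^{i-1}b_i,\qquad\rho_i=\frac{q(t_i)}{q(t_{i-1})},\quad b_i=\frac{D(t_i-t_{i-1})}{q(t_{i-1})}.
\]
We have $1\le b_i\le2T$ and $\prod_i\rho_i=q(T)/D\ge1-\eps/4\ge3/4$. Moreover,
\begin{equation}\label{eq:frame}
\varphi_1\circ\dots\circ\varphi_i(x)=(-1)^i\frac{q(t_i)}{D}x+t_i,\qquad\frac{1-\rho_i}{b_i}=\frac{t_{i-1}+t_i}{D}.
\end{equation}
For a vector $u=(p,b)$, define the \emph{filler}
\[
\psi_u(x)=-(1-\delta p)x+\delta Db.
\]
The instance consists of the frame functions, the filler $\psi_{u_o}$ for each passive slot $o$, and two copies of $\psi_{u_e}$ for each chord $e$. These copies are the \emph{twins} of $e$, and we assign one of them to each end of $e$. There are $6r+1$ functions. For large $c_1$, all slopes are in $[-1+\delta,-1+\eps/4]$, and the fillers have intercepts of absolute value at most $1$.

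Let $W^*$ be the complete word that has $\varphi_1,\dots,\varphi_{2r+1}$ in this order and, for $1\le i\le2r$, has the fillers of $(t_i,+)$ and $(t_i,-)$ between $\varphi_i$ and $\varphi_{i+1}$. The filler of $(t_i,+)$ takes the odd one of the two positions, counted from the left end of the word. Let $V=\val(W^*)$.

\medskip\noindent\textbf{Step 2: the optimum is unique up to twins.}
We claim that every word $W$, complete or not, that does not arise from $W^*$ by exchanging twins satisfies
\begin{equation}\label{eq:rigid}
\val(W)\le V-\delta/2.
\end{equation}
Call a word \emph{regular} if it contains $\varphi_1,\dots,\varphi_{2r+1}$ in this order and the position of each $\varphi_i$ has the parity of $i$. The word $W^*$ is regular.

For the moment, replace $\delta$ by $0$, so that every filler is $x\mapsto-x$. Regular words then have value $T$. By~\eqref{eq:prefix}, the value of any word is a sum of terms $\pm b_i\prod_j\rho_j$, one for each $\varphi_i$ in it, where $j$ ranges over the frame functions to the left of $\varphi_i$. The sign is positive exactly when the position of $\varphi_i$ has the parity of $i$. Let $\Phi$ be the same sum with all signs positive. A negative sign makes the value at most $\Phi-3/2$. Appending a missing frame function raises $\Phi$ by at least $3/4$. If $\varphi_j$ directly precedes $\varphi_i$ among the frame functions and $j>i$, then exchanging them raises $\Phi$ by at least
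\[
\frac34\,b_ib_j\Bigl(\frac{1-\rho_j}{b_j}-\frac{1-\rho_i}{b_i}\Bigr)\ge\frac1D
\]
by~\eqref{eq:frame}. This is the usual exchange argument for the shortening model~\cite{HLW93}. The full sorted frame has $\Phi=T$, so every irregular word has value at most $T-1/D$. Restoring $\delta$ changes all values by at most $T^{\O(1)}\delta$, by Lemma~\ref{lem:perturb} with $H=1$. This proves~\eqref{eq:rigid} for irregular words.

Now let $W$ be regular. Say that a filler with exactly $i$ frame functions to its left \emph{occupies} the slot $(t_i,+)$ if its position is odd, and $(t_i,-)$ otherwise. In the sum~\eqref{eq:prefix}, the function $\varphi_i$ contributes $t_i-t_{i-1}$, and a filler $\psi_{(p,b)}$ occupying $(t,s)$ contributes $\delta b\,s\,q(t)$. Each contribution is further multiplied by $1-\delta p'$ for every filler $\psi_{(p',b')}$ to its left. The unmultiplied contributions of the frame functions to the right of a filler at time $t$ add up to $T-t$. Hence~\eqref{eq:prod} gives
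\begin{equation}\label{eq:first}
|\val(W)-T-\delta I(W)|\le T^{\O(1)}\delta^2,\qquad I(W)=\sum\langle u,\zeta(t,s)\rangle,
\end{equation}
where the sum runs over the fillers $\psi_u$ in $W$, and $(t,s)$ is the slot occupied.

For $i\le2r$, regularity forces an even number of consecutive fillers at time $t_i$. So $(t_i,+)$ and $(t_i,-)$ are occupied equally often. By Lemma~\ref{lem:potential}$(a)$, the integer $I(W)$ does not change if we add $\omega(t,s)$ to each of its terms. By Lemma~\ref{lem:potential}$(b)$, we get $I(W)\le I(W^*)$, with equality only if all fillers are used, each $\psi_{u_o}$ occupies $o$, and each twin of $e$ occupies an end of $e$. In that case every passive slot is occupied exactly once. Then so is every end, and $W$ arises from $W^*$ by exchanging twins. In all other cases $I(W)\le I(W^*)-1$, and~\eqref{eq:first} gives~\eqref{eq:rigid}.

\medskip\noindent\textbf{Step 3: separating the twins.}
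Let $g_j$ denote the prefixes of $W^*$. If the filler at position $j$ occupies $(t,s)$, then the coefficients of $g_{j-1}$ are within $T^{\O(1)}\delta$ of those of $s\,q(t)x/D+t$, by~\eqref{eq:frame} and Lemma~\ref{lem:perturb}. The lines of the two ends of a chord $e$ have slopes that differ by at least $1/D$. So if the twins of $e$ stand at positions $j<j'$, then the graphs of $g_{j-1}$ and $g_{j'-1}$ meet in a single point $(\xi_e,\hat\gamma_e)$, and
\begin{equation}\label{eq:hat}
|\xi_e|\le T^{\O(1)},\qquad|\hat\gamma_e-\gamma(e)|\le T^{\O(1)}\delta.
\end{equation}
Define
\[
\kappa_e(x)=\xi_e+(1+\eta\lambda_e)(x-\xi_e),\qquad K_e(y)=\hat\gamma_e+(1+\eta\lambda_e)(y-\hat\gamma_e).
\]
Both prefixes map $\xi_e$ to $\hat\gamma_e$, and therefore
\begin{equation}\label{eq:move}
g\circ\kappa_e^{\pm1}=K_e^{\pm1}\circ g\qquad\text{for }g=g_{j-1}\text{ and }g=g_{j'-1}.
\end{equation}

Replace the twins of each chord $e$ by $\kappa_e\circ\psi_{u_e}$ and $\kappa_e^{-1}\circ\psi_{u_e}$. This changes each coefficient by at most $\Lambda^{\O(1)}\eta$. For large $c_2$, the slopes stay in $[-1+\delta/2,-1+\eps/2]$, and by Lemma~\ref{lem:perturb} the value of each word changes by less than $\delta/4$. For an assignment $x$, let $W_x$ be obtained from $W^*$ by putting $\kappa_e^{x_e}\circ\psi_{u_e}$ at the earlier end of each chord $e$ and $\kappa_e^{-x_e}\circ\psi_{u_e}$ at its later end. By~\eqref{eq:rigid}, every optimal word of the total or the partial problem is one of the $W_x$.

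\medskip\noindent\textbf{Step 4: the value of $W_x$.}
For $1\le i\le2r$, let $e(i)$ be the chord with an end at time $t_i$. Put $s_i=x_{e(i)}$ if this is its earlier end, and $s_i=-x_{e(i)}$ otherwise. Applying~\eqref{eq:move} to the ends from left to right gives the exact identity
\[
\val(W_x)=K_{e(1)}^{s_1}\circ\dots\circ K_{e(2r)}^{s_{2r}}(V).
\]
Let $1+\chi_i$ be the slope of $K_{e(i)}^{s_i}$. Its intercept is $-\chi_i\hat\gamma_{e(i)}$, and $|\chi_i-s_i\eta\lambda_{e(i)}|\le\eta^2\Lambda^2$. The product of the slopes is $1$. By~\eqref{eq:prefix} and~\eqref{eq:prod}, we thus have
\[
\val(W_x)-V=-\sum_i\chi_i\hat\gamma_{e(i)}\prod_{l<i}(1+\chi_l)=-\sum_i\chi_i\hat\gamma_{e(i)}-\sum_{l<i}\chi_l\chi_i\hat\gamma_{e(i)}+R,
\]
where $|R|\le\Lambda^{\O(1)}\eta^3$. If $l<i$ are the two ends of one chord, then $\chi_l+\chi_i+\chi_l\chi_i=0$. So the first sum on the right cancels the terms of the second with $e(l)=e(i)$. Up to an error of $\Lambda^{\O(1)}\eta^3$, what remains is
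\[
-\eta^2\sum_{l<i,\ e(l)\ne e(i)}s_ls_i\lambda_{e(l)}\lambda_{e(i)}\hat\gamma_{e(i)}.
\]
Consider the terms that belong to two chords $e$ and $f$. The two ends of a chord carry opposite signs $s_i$, so these terms cancel if the time intervals of $e$ and $f$ are disjoint or nested. If $e\lhd f$, the four ends carry the signs $x_e,x_f,-x_e,-x_f$ in this order, and the terms add up to $\eta^2\lambda_e\lambda_f(\hat\gamma_e-\hat\gamma_f)x_ex_f$. Together with~\eqref{eq:hat}, this gives
\[
|\val(W_x)-V-\eta^2E(x)|\le\Lambda^{\O(1)}(\eta+\delta)\eta^2\le\eta^2/8
\]
for large $c_1$ and $c_2$.

\medskip\noindent\textbf{Step 5: rounding.}
All numbers above are rational and can be computed in polynomial time. Round $V$ and all coefficients to multiples of $\Lambda^{-c_3}$, where the constant $c_3$ is sufficiently large in terms of $c_2$. The slopes stay in $(-1,-1+\eps)$. By Lemma~\ref{lem:perturb} with $H=1$, the number $V$ and the value of every word change by at most $\eta^2/16$ each. All numerators and denominators are now bounded by $\Lambda^{\O(1)}$, which proves Lemma~\ref{lem:realize}. \qed

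\appendix
\section*{Appendix: Omitted Proofs}
\subsection*{Proof of Lemma \ref{lem:gamma}}
Recall that $D\ge4T^2$ and $0<t<t'<T$.

\smallskip\noindent$\boldsymbol{(a)}$: For a mixed chord, $\gamma$ is a convex combination of $t$ and $t'$. For a pure chord, we have $\gamma>D/(2T)\ge2T$ and $\gamma\le(D+T^2)/3\le D$.

\smallskip\noindent$\boldsymbol{(b)}$: The derivative of $(D+tt')/(t+t')$ with respect to $t$ is $(t'^2-D)/(t+t')^2\le-3/4$. The same bound holds for the derivative with respect to $t'$. Both times grow by at least $1$ when we pass from $e$ to $f$.

\smallskip\noindent$\boldsymbol{(c)}$: For a mixed chord, \eqref{eq:gamma} can be written as
\[
\gamma=\frac{t+t'}{2}\Bigl(1+\frac{(t'-t)^2}{q(t)+q(t')}\Bigr).
\]
Adding the same positive integer to both times raises the first factor by at least $1$. The second factor is at least $1$ and does not decrease. \qed

\subsection*{Proof of Lemma \ref{lem:potential}}
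We use the standard lifting of a convex polygon that is subdivided by noncrossing diagonals. Identify each slot in $Z$ with its image $\zeta$. These points lie on two parabolic arcs, and they are the vertices of a strictly convex polygon in the cyclic order of slots.

For each chord $e$ with ends $\zeta'$ and $\zeta''$, let $\ell_e(\zeta)=\det(\zeta''-\zeta',\zeta-\zeta')$. This affine function has integer coefficients, and on $Z$ it vanishes only at the ends of $e$. By planarity, for $f\ne e$ the function $\ell_f$ has the same sign $s_{ef}\in\{\pm1\}$ at both ends of $e$. Put
\[
G=\sum_f|\ell_f|,\qquad G_e=\sum_{f\ne e}s_{ef}\ell_f.
\]
Then $G_e-G\le-|\ell_e|$, and $G_e-G=0$ at both ends of $e$. So the maximum of $G_e-G$ on $Z$ is attained exactly at the ends of $e$.

Let $u'_e$ be the gradient of $G_e$. Choose an integer $K=T^{\O(1)}$ so that $u_e=u'_e+(K,0)$ has a positive first coordinate for every $e$. For an integer $M$, define
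\[
\omega(\zeta)=M-G(\zeta)-\langle(K,0),\zeta\rangle\qquad\text{if $\zeta$ is an end of a chord},
\]
and extend $\omega$ to $Z$ as $(a)$ requires. On the ends of chords, $\langle u_e,\cdot\rangle+\omega$ differs from $G_e-G$ by a constant, and it is at least $M-T^{\O(1)}$. On the passive and outer slots, it is at most $T^{\O(1)}$ for every $M\ge0$. So $(b)$ holds for all $u_e$ with a suitable $M=T^{\O(1)}$.

Finally, let $o=(t,s)$ be passive. For every slot $(t',s')\in Z$, we have
\[
\langle(2t,s),\zeta(t',s')\rangle=2t(t'-T)+ss'q(t')\le D-T^2+(T-t)^2-(t-t')^2,
\]
with equality exactly when $s'=s$. Hence this integer-valued function has a positive maximum, attained only at $o$. Put $u_o=L\cdot(2t,s)$ with $L=2\max_Z|\omega|+1$. Then $(b)$ and $(c)$ hold for $u_o$ as well. \qed

\end{document}
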